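\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\top}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cbx}{\check{\bx}}
\newcommand{\cby}{\check{\by}}
\newcommand{\tbu}{\tilde{\bu}}
\newcommand{\tby}{\tilde{\by}}
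\newcommand{\df}{\nabla\mathbf{f}}
\newcommand{\wn}[1]{\|#1\|_{\lambda,K}}

\title{A Short Proof of Geometric Convergence for Gradient Tracking over Time-Varying Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nedi\'c, Olshevsky, and Shi proved that the DIGing and Push-DIGing algorithms converge geometrically over time-varying undirected and directed graphs, respectively. We give a short proof of both theorems, including their step-size ranges and rates. The algorithms are linear in the gradients, so a convolution estimate bounds the consensus error by a small multiple of the gradient residual. The descent inequality for the network average contains that same residual with a negative sign, and one weighted summation finishes the proof. The argument gives the rate $\sqrt{1-\alpha\mu}$ for every admissible step-size $\alpha$. For DIGing, the admissible range depends neither on the number of agents nor on the strong convexity constant $\mu$.
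\end{abstract}

\section{Introduction}\label{sec:intro}

We study the problem
\begin{equation}\label{eq:F}
\min_{x\in\R^p}\ f(x)=\frac1n\sum_{i=1}^n f_i(x),
\end{equation}
in which the smooth convex function $f_i$ is known only to agent $i$, and the links available to the agents change from one iteration to the next. Nedi\'c, Olshevsky, and Shi \cite{NOS} showed that gradient tracking with a fixed step-size solves \eqref{eq:F} at an R-linear rate, meaning that the error at iteration $k$ is $O(\lambda^k)$ with $\lambda<1$. Their result needs only one of the $f_i$ to be strongly convex, and it allows every individual graph to be disconnected. Our purpose is to give a simpler proof of it.

\subsection{Literature Review}

Gradient tracking was developed in \cite{Xu,NEXT,NOS,QuLi}. The proof in \cite{NOS} links four error sequences in a cycle, bounds each in an exponentially weighted supremum norm, and applies the small gain theorem. One link needs a separate analysis of inexact gradient descent with two tunable parameters, and the rate is extracted from the resulting system of constraints.

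For a fixed graph, Qu and Li \cite{QuLi} bound the spectral radius of a $3\times3$ comparison matrix, and Koloskova, Lin, and Stich \cite{KLS} obtain sharper network dependence. Linear rates for related methods over time-varying directed graphs are proved in \cite{SXK,SSD,NNN}. Han \cite{Han} uses dissipativity to analyze gradient tracking computationally. Van Scoy and Lessard \cite{VSL} certify rates over jointly connected graphs by solving linear matrix inequalities numerically.

The most direct closed-form analysis we know for jointly connected graphs is that of Alghunaim \cite{Alg}, which also allows gradient noise. It treats an adapt-then-combine variant of DIGing with every $f_i$ strongly convex. The proof changes and rescales the tracking variable, constructs a time-varying quadratic norm from an infinite series, derives two coupled recursions, and combines them into a Lyapunov function. In the notation of Section~\ref{sec:conv}, it gives a linear rate for step-sizes of order $(1-\delta)^2/(LB^2\sqrt\kappa)$. Without the factor $\sqrt\kappa$, it gives a sublinear rate for convex functions.

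Our ingredients have precedents. Exponentially weighted norms, and the view of the network average as an inexact gradient method in the sense of \cite{DGN}, are used in \cite{NOS}. Unrolling the consensus recursions and applying Young's convolution inequality is the ``rolling sum'' technique of \cite[Lemma A.1]{LLY}; see also \cite{LHXY}. The idea of paying for the consensus error with a term supplied by smoothness and convexity appears, with Bregman divergences, in the analyses of accelerated tracking by Li and Lin \cite{LiLin} and by Song, Shi, Pu, and Yan \cite{SSPY}.

\subsection{Summary of Contributions}

Our contribution is to arrange these ingredients so that one estimate for the network (Lemma~\ref{lem:consensus}) and one for the objective (Lemma~\ref{lem:igd}) suffice. Both are stated in terms of the gradient residual $\df(\bx(k))-\df(\bx^*)$, which then cancels. In particular, the consensus error is never estimated in terms of the distance to the optimum. There is no change of variables for DIGing, no Lyapunov norm to construct, no comparison matrix, and no parameter to optimize. The rate is fixed at the outset as $\sqrt{1-\alpha\mu}$.

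Theorems~\ref{thm:diging} and~\ref{thm:push} have weaker hypotheses, longer step-size intervals, and faster rates than the two main theorems of \cite{NOS}. Those are recovered as Corollaries~\ref{cor:diging} and~\ref{cor:push}. Beyond elementary inequalities, the only result we quote is the textbook inequality \eqref{eq:textbook}.

\subsection{Paper Organization}

Section~\ref{sec:undir} recalls DIGing, and Section~\ref{sec:conv} proves its convergence. Sections~\ref{sec:dir} and~\ref{sec:conv2} do the same for Push-DIGing. Section~\ref{sec:concl} concludes.

\subsection{Notation}

For points $x_1,\dots,x_n\in\R^p$, the matrices $\bx$ and $\df(\bx)$ in $\R^{n\times p}$ have rows $x_i^\T$ and $\nabla f_i(x_i)^\T$. We write $\one$ for the all-ones vector, $\bar x=\frac1n\sum_ix_i$ for the average, and $\cbx=P\bx=\bx-\one\bar x^\T$ for the consensus error, where $P=I-\frac1n\one\one^\T$. The minimizer of $f$ is $x^*$, and $\bx^*=\one(x^*)^\T$. The norm $\|\cdot\|$ is Euclidean or Frobenius, and $\|\cdot\|_2$ is the spectral norm. We use $0^0=1$.

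For a sequence $\bs=(\bs(0),\bs(1),\dots)$, a number $\lambda\in(0,1)$, and an integer $K\ge0$, let
\[
\wn{\bs}=\Big(\sum_{k=0}^K\lambda^{-2k}\|\bs(k)\|^2\Big)^{1/2}.
\]
If $\bs$ is delayed by $m$ steps and padded with zeros, this quantity is multiplied by at most $\lambda^{-m}$. Given iterates $\bx(k)$, we define the gradient residual and the gradient increment by
\[
\bg(k)=\df(\bx(k))-\df(\bx^*),\qquad \bd(k)=\df(\bx(k))-\df(\bx(k-1)),
\]
with $\bd(0)=\df(\bx(0))$. Since $\bd(0)=\df(\bx^*)+\bg(0)$ and $\bd(k)=\bg(k)-\bg(k-1)$ for $k\ge1$, the triangle inequality gives
\begin{equation}\label{eq:d}
\lambda\wn{\bd}\le\|\df(\bx^*)\|+2\wn{\bg}.
\end{equation}

\section{Gradient Tracking over Undirected Graphs}\label{sec:undir}

At time $k$ the agents communicate along the edges $\mathcal E(k)$, using a mixing matrix $\bW(k)\in\R^{n\times n}$. The algorithm of \cite{NOS} is the following.

\begin{center}
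\textbf{Algorithm 1: DIGing}\\[3pt]
\begin{tabular}{l}
\hline
Input: $\alpha>0$ and $\bx(0)\in\R^{n\times p}$. Set $\by(0)=\df(\bx(0))$. For $k\ge0$:\\
\qquad $\bx(k+1)=\bW(k)\bx(k)-\alpha\by(k)$,\\
\qquad $\by(k+1)=\bW(k)\by(k)+\df(\bx(k+1))-\df(\bx(k))$.\\
\hline
\end{tabular}
\end{center}

When $\one^\T\bW(k)=\one^\T$ for all $k$, induction gives $\one^\T\by(k)=\one^\T\df(\bx(k))$. Therefore
\begin{equation}\label{eq:mean}
\bar x(k+1)=\bar x(k)-\frac\alpha n\sum_{i=1}^n\nabla f_i(x_i(k)).
\end{equation}

\section{Convergence Analysis for DIGing}\label{sec:conv}

Let $\Phi(k,j)=\bW(k-1)\cdots\bW(j)$ for $k>j$, and let $\Phi(j,j)=I$.

\begin{assumption}[\textbf{Mixing matrices}]\label{ass:W}
For every $k$, the off-diagonal entries of $\bW(k)$ vanish outside $\mathcal E(k)$, and
$\bW(k)\one=\one$, $\one^\T\bW(k)=\one^\T$, $\|\bW(k)\|_2\le1$. For some integer $B\ge1$,
\[
\delta=\sup_{j\ge0}\big\|\Phi(j+B,j)-\tfrac1n\one\one^\T\big\|_2<1.
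\]
\end{assumption}

The bound $\|\bW(k)\|_2\le1$ holds for every doubly stochastic matrix with nonnegative entries. It is used implicitly in \cite{NOS}, as noted in \cite{VSL}, and with signed weights it cannot simply be dropped (Remark~\ref{rem:sharp}).

The projection $P$ commutes with each $\bW(k)$, and $P\Phi(j+B,j)=\Phi(j+B,j)-\frac1n\one\one^\T$. Splitting a product into blocks of length $B$ and a remainder gives
\begin{equation}\label{eq:mix}
\|P\Phi(k,j)\|_2\le\delta^{\lfloor(k-j)/B\rfloor}\qquad(k\ge j\ge0).
\end{equation}

\begin{assumption}[\textbf{Objective functions}]\label{ass:f}
Each $f_i$ is convex and has an $L$-Lipschitz gradient. There are $x^*\in\R^p$ and $\mu>0$ such that $f(x)-f(x^*)\ge\frac\mu2\|x-x^*\|^2$ for all $x$.
\end{assumption}

In \cite{NOS}, each $f_i$ is $L_i$-smooth and $\mu_i$-strongly convex, where the $\mu_i\ge0$ are not all zero. This implies Assumption~\ref{ass:f} with $L=\max_iL_i$ and $\mu=\frac1n\sum_i\mu_i$, which are the constants used there. By \cite[Theorem 2.1.5]{Nes}, for all $a,b\in\R^p$,
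\begin{equation}\label{eq:textbook}
\frac1{2L}\|\nabla f_i(a)-\nabla f_i(b)\|^2\le f_i(b)-f_i(a)-\langle\nabla f_i(a),b-a\rangle\le\frac L2\|b-a\|^2.
\end{equation}
In particular, $\kappa=L/\mu\ge1$. From now on,
\[
\lambda=\sqrt{1-\alpha\mu}.
\]

\subsection{Sketch of the Main Idea}

The network turns the gradient residual $\bg$ into the consensus error $\cbx$ by two successive convolutions, with total gain proportional to $\alpha$. Meanwhile, each step of \eqref{eq:mean} contracts $n\|\bar x-x^*\|^2$ by the factor $\lambda^2$, adds $\alpha L\|\cbx\|^2$, and subtracts about $\alpha\|\bg\|^2/L$. Once the gain is at most $1/(2L)$, the subtracted terms outweigh the added ones in a weighted sum over time.

\subsection{The Consensus Error}

\begin{lemma}[\textbf{Convolution bound}]\label{lem:conv}
Let $0\le\delta<1$, let $B\ge1$ be an integer, and let
\begin{equation}\label{eq:step}
0<\alpha\le\frac{(1-\delta)^2}{6LB^2},\qquad T=\frac{6B}{5(1-\delta)}.
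\end{equation}
If $\|\bs(k)\|\le\sum_{j=0}^k\delta^{\lfloor(k-j)/B\rfloor}\|\bb(j)\|$ for all $k$, then $\wn{\bs}\le\lambda T\wn{\bb}$ for all $K$.
\end{lemma}

\begin{proof}
We have $\lambda\ge\lambda^2\ge1-\alpha L$, so $\lambda^B\ge1-B\alpha L\ge1-\frac{1-\delta}6$. Thus $\lambda^B-\delta\ge B/T$. The sequence $\|\bs(k)\|$ is dominated by a sum of delayed copies of $\|\bb(k)\|$, the copy with delay $m$ having weight $\delta^{\lfloor m/B\rfloor}$. By the triangle inequality, $\wn{\bs}$ is at most $\wn{\bb}$ times
\[
\sum_{m\ge0}\delta^{\lfloor m/B\rfloor}\lambda^{-m}\le\frac{B\lambda^{1-B}}{1-\delta\lambda^{-B}}=\frac{\lambda B}{\lambda^B-\delta}\le\lambda T.\qedhere
\]
\end{proof}

\begin{lemma}[\textbf{Algorithm 1: Consensus error}]\label{lem:consensus}
Under Assumptions~\ref{ass:W} and~\ref{ass:f} and condition \eqref{eq:step}, for all $K$,
\[
\wn{\cbx}\le c+\frac1{2L}\wn{\bg},\qquad\text{where }c=T\|\cbx(0)\|+\alpha T^2\|\df(\bx^*)\|.
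\]
\end{lemma}

\begin{proof}
Unroll the two updates and multiply by $P$:
\[
\cby(k)=\sum_{j=0}^kP\Phi(k,j)\bd(j),\qquad
\cbx(k)=P\Phi(k,0)\cbx(0)-\alpha\sum_{j=1}^kP\Phi(k,j)\cby(j-1).
\]
By \eqref{eq:mix}, Lemma~\ref{lem:conv} applies to both. In the first case $\bb=\bd$, and in the second $\bb=(\cbx(0),\alpha\cby(0),\alpha\cby(1),\dots)$. Using \eqref{eq:d}, we get
\[
\wn{\cby}\le T\big(\|\df(\bx^*)\|+2\wn{\bg}\big),\qquad
\wn{\cbx}\le T\big(\|\cbx(0)\|+\alpha\wn{\cby}\big).
\]
Substitute the first bound into the second, and note that $2\alpha T^2\le\frac{12}{25L}\le\frac1{2L}$.
\end{proof}

\subsection{Inexact Gradient Descent}

The next lemma makes no reference to a network, and it will serve for both algorithms.

\begin{lemma}[\textbf{Absorbing the error}]\label{lem:igd}
Let Assumption~\ref{ass:f} hold and let $0<\alpha\le1/(4L)$. Suppose that sequences $z(k)\in\R^p$ and $\bx(k)\in\R^{n\times p}$ satisfy
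\[
z(k+1)=z(k)-\frac\alpha n\sum_{i=1}^n\nabla f_i(x_i(k)).
\]
Put $\be(k)=\bx(k)-\one z(k)^\T$, and suppose that $\wn{\be}\le c+\frac1{2L}\wn{\bg}$ for some $c\ge0$ and all $K$. Then, for all $k$,
\begin{equation}\label{eq:final}
\|\bx(k)-\bx^*\|\le\Big(1+\sqrt{\tfrac2{\alpha L}}\Big)R\,\lambda^k,\qquad\text{where }R^2=n\|z(0)-x^*\|^2+4\alpha Lc^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $r(k)^2=n\|z(k)-x^*\|^2$, and omit the index $k$ for the moment. Add the left inequality of \eqref{eq:textbook} at $(a,b)=(x_i,x^*)$ to the right one at $(a,b)=(x_i,z)$:
\[
\langle\nabla f_i(x_i),z-x^*\rangle\ge f_i(z)-f_i(x^*)+\frac1{2L}\|g_i\|^2-\frac L2\|x_i-z\|^2.
\]
Summed over $i$, the right-hand side is at least $\frac\mu2r^2+\frac1{2L}\|\bg\|^2-\frac L2\|\be\|^2$. Also, $\sum_i\nabla f_i(x^*)=0$ gives $\|\sum_i\nabla f_i(x_i)\|^2=\|\sum_ig_i\|^2\le n\|\bg\|^2$. Expanding the square $r(k+1)^2$ and using $\frac1L-\alpha\ge\frac3{4L}$, we obtain
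\[
r(k+1)^2\le\lambda^2r(k)^2+\alpha\Big(L\|\be(k)\|^2-\frac3{4L}\|\bg(k)\|^2\Big).
\]
Divide by $\lambda^{2k+2}$ and sum over $k=0,\dots,K$:
\[
\frac{r(K+1)^2}{\lambda^{2K+2}}\le r(0)^2+\frac\alpha{\lambda^2}\Big(L\wn{\be}^2-\frac3{4L}\wn{\bg}^2\Big).
\]
By hypothesis, $\wn{\be}^2\le2c^2+\frac1{2L^2}\wn{\bg}^2$. Hence the expression in parentheses is at most $3Lc^2-\frac L2\wn{\be}^2$. Since $\frac34\le\lambda^2\le1$,
\[
\frac{r(K+1)^2}{\lambda^{2K+2}}+\frac{\alpha L}2\wn{\be}^2\le R^2\qquad\text{for all }K.
\]
Thus $r(k)\le R\lambda^k$ and $\|\be(k)\|\le\sqrt{2/(\alpha L)}\,R\lambda^k$ for all $k\ge0$. Finally, $\|\bx(k)-\bx^*\|\le r(k)+\|\be(k)\|$.
\end{proof}

\subsection{Linear Convergence of DIGing}

\begin{theorem}[\textbf{Algorithm 1: Geometric rate}]\label{thm:diging}
Under Assumptions~\ref{ass:W} and~\ref{ass:f}, for every $\bx(0)$ and every step-size $0<\alpha\le(1-\delta)^2/(6LB^2)$, the iterates of DIGing satisfy
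\[
\|\bx(k)-\bx^*\|=O\big((1-\alpha\mu)^{k/2}\big).
\]
Explicitly, \eqref{eq:final} holds with $z(0)=\bar x(0)$ and with $c$ as in Lemma~\ref{lem:consensus}.
\end{theorem}

\begin{proof}
By \eqref{eq:mean} and Lemma~\ref{lem:consensus}, Lemma~\ref{lem:igd} applies with $z=\bar x$ and $\be=\cbx$.
\end{proof}

It remains to compare constants with \cite{NOS}. For $J>0$, the rate stated there is
\begin{equation}\label{eq:oldrate}
\lambda_J=\begin{cases}
\big(1-\alpha\mu/1.5\big)^{1/(2B)},&\alpha\le\alpha_J,\\[2pt]
\big(\delta+\sqrt{\alpha\mu J/1.5}\,\big)^{1/B},&\alpha>\alpha_J,
\end{cases}
\qquad
\alpha_J=\frac{1.5\big(\sqrt{J^2+(1-\delta^2)J}-\delta J\big)^2}{\mu J(J+1)^2}.
\end{equation}

\begin{corollary}[\textbf{The DIGing theorem of \cite{NOS}}]\label{cor:diging}
Let Assumptions~\ref{ass:W} and~\ref{ass:f} hold, and let $J_1=3\kappa B^2(1+4\sqrt{n\kappa})$. For $0<\alpha\le1.5(1-\delta)^2/(\mu J_1)$, DIGing converges to $\bx^*$ at the R-linear rate $O(\lambda_{J_1}^k)$.
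\end{corollary}

\begin{proof}
Since $J_1\ge15\kappa B^2$, we have $\alpha\le(1-\delta)^2/(10LB^2)$, and Theorem~\ref{thm:diging} applies. We check that $\lambda\le\lambda_J$ for any $J>0$. Put $t=\sqrt{\alpha\mu/1.5}<1$. The value $\alpha=\alpha_J$ corresponds to the positive root of $(\delta+t\sqrt J)^2=1-t^2$, and beyond this root the left side is the larger. So in both cases of \eqref{eq:oldrate}, $\lambda_J^B\ge\sqrt{1-t^2}\ge\lambda\ge\lambda^B$.
\end{proof}

At the largest step-size of Theorem~\ref{thm:diging}, the error bound shrinks by a factor $e$ within $12\kappa B^2/(1-\delta)^2$ iterations. The corresponding count from \eqref{eq:oldrate} has order $\sqrt n\,\kappa^{3/2}B^3/(1-\delta)^2$.

\begin{remark}[\textbf{Limits of the statement}]\label{rem:sharp}
Take $n=2$, $p=1$, $f_i(x)=x^2/2$, and $\bW(k)=\frac12\one\one^\T+w_kP$. The pair $(x_1-x_2,\,y_1-y_2)$ starts at $(1,1)$ when $x_1(0)-x_2(0)=1$, and at step $k$ it is multiplied by $A(w_k)$, where
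\[
A(w)=\begin{pmatrix}w&-\alpha\\ w-1&w-\alpha\end{pmatrix},\qquad\det\big(\zeta I-A(w)\big)=(\zeta-w)^2+\alpha(\zeta-1).
\]

(i) Let $w_k=-\delta$, so that $B=1$. If $\alpha\ge(1-\delta)^2/2$, then $A(-\delta)$ has an eigenvalue in $(-\infty,-1]$. As $(1,1)$ is not an eigenvector, its orbit spans $\R^2$ and cannot tend to zero. For $B=1$, the step-size range of Theorem~\ref{thm:diging} is therefore optimal up to a factor of $3$.

(ii) Let $w_k$ alternate between $0$ and $w$, so that $B=2$ and $\delta=0$. Fix any $\alpha>0$. For large $w$, the matrix $A(w)A(0)$ has determinant $-\alpha(w^2-\alpha)<-1$, and $(1,1)$ is not an eigenvector. The iterates are then unbounded, although Assumption~\ref{ass:W} holds apart from the bound on $\|\bW(k)\|_2$.
\end{remark}

\section{Gradient Tracking over Directed Graphs}\label{sec:dir}

On directed graphs, \cite{NOS} uses column stochastic matrices $\bC(k)$ and corrects their imbalance with the push-sum weights of \cite{KDG}.

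\begin{center}
\textbf{Algorithm 2: Push-DIGing}\\[3pt]
\begin{tabular}{l}
\hline
Input: $\alpha>0$ and $\bx(0)$. Set $\bu(0)=\bx(0)$, $\by(0)=\df(\bx(0))$, $\bv(0)=\one$. For $k\ge0$:\\
\qquad $\bu(k+1)=\bC(k)\big(\bu(k)-\alpha\by(k)\big)$,\qquad $\bv(k+1)=\bC(k)\bv(k)$,\\
\qquad $\bx(k+1)=\bV(k+1)^{-1}\bu(k+1)$,\quad where $\bV(k)=\operatorname{diag}\bv(k)$,\\
\qquad $\by(k+1)=\bC(k)\by(k)+\df(\bx(k+1))-\df(\bx(k))$.\\
\hline
\end{tabular}
\end{center}

Column stochasticity gives $\one^\T\bv(k)=n$ and $\one^\T\by(k)=\one^\T\df(\bx(k))$. Hence
\begin{equation}\label{eq:mean2}
\bar u(k+1)=\bar u(k)-\frac\alpha n\sum_{i=1}^n\nabla f_i(x_i(k)).
\end{equation}

\section{Convergence Analysis for Push-DIGing}\label{sec:conv2}

Let $n\ge2$, and let $\mathcal A(k)$ be the set of arcs at time $k$.

\begin{assumption}[\textbf{Directed graphs and weights}]\label{ass:C}
There is an integer $\tilde B\ge1$ such that, for every integer $t\ge0$, the arcs in $\mathcal A(t\tilde B)\cup\dots\cup\mathcal A((t+1)\tilde B-1)$ form a strongly connected graph. If $i=j$ or $(j\to i)\in\mathcal A(k)$, then $C_{ij}(k)=1/(d_j(k)+1)$, where $d_j(k)$ is the number of out-neighbors of $j$ other than itself. All other entries of $\bC(k)$ are zero.
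\end{assumption}

Any $B_\ominus=2\tilde B-1$ consecutive graphs then have a strongly connected union. Set
\[
N=nB_\ominus,\qquad\varepsilon=n^{-N},\qquad\sigma=1-n\varepsilon\in(0,1),\qquad\nu=\sup_{k\ge0}\|\bV(k)^{-1}\|_2.
\]
In this section $\Phi(k,j)=\bC(k-1)\cdots\bC(j)$, and the role of $P$ is played by $P(k)=I-\frac1n\bv(k)\one^\T$. Direct multiplication shows that $P(k)^2=P(k)$ and
\[
G(k,j):=P(k)\Phi(k,j)=\Phi(k,j)P(j)=G(k,j)P(j).
\]

\subsection{The Consensus Error}

The replacement for \eqref{eq:mix} comes from the classical Doeblin argument; a similar version appears in \cite{WHAY}.

\begin{lemma}[\textbf{Mixing of column stochastic products}]\label{lem:doeblin}
Under Assumption~\ref{ass:C}, we have $1\le\nu\le1/\varepsilon$ and $\|G(k,j)\|_2\le2\sqrt n\,\sigma^{\lfloor(k-j)/N\rfloor}$ for $k\ge j\ge0$.
\end{lemma}

\begin{proof}
Fix $j$ and a column of $\Phi(k,j)$. The diagonals of the $\bC(k)$ are positive, so the support of this column never shrinks as $k$ grows. Until the support is full, it gains an element in every $B_\ominus$ steps, because some arc leaves it. Positive entries of $\bC(k)$ are at least $1/n$, so every entry of $\Phi(j+N,j)$ is at least $\varepsilon$. It follows that $v_i(k)\ge\varepsilon\,\one^\T\bv(k-N)=n\varepsilon$ for $k\ge N$, while $v_i(k)\ge n^{-k}\ge\varepsilon$ for $k<N$. Together with $\bv(0)=\one$, this gives the bounds on $\nu$.

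Write $\Phi(j+N,j)=\varepsilon\one\one^\T+H$, where $H$ is nonnegative with column sums $\sigma$. If $\one^\T a=0$, then $\|\Phi(j+N,j)a\|_1=\|Ha\|_1\le\sigma\|a\|_1$. Each $\bC(k)$ preserves sums and does not increase the $\ell_1$ norm. The columns of $P(j)$ have sum zero and $\ell_1$ norm at most $2$, so those of $G(k,j)$ have $\ell_1$ norm at most $2\sigma^{\lfloor(k-j)/N\rfloor}$. Now bound the spectral norm by the Frobenius norm.
\end{proof}

\subsection{Linear Convergence of Push-DIGing}

\begin{theorem}[\textbf{Algorithm 2: Geometric rate}]\label{thm:push}
Under Assumptions~\ref{ass:f} and~\ref{ass:C}, for every $\bx(0)$ and every step-size
\[
0<\alpha\le\frac{(1-\sigma)^2}{24n\nu LN^2}=\frac{n\varepsilon^2}{24\nu LN^2},
\]
the iterates of Push-DIGing satisfy $\|\bx(k)-\bx^*\|=O\big((1-\alpha\mu)^{k/2}\big)$.
\end{theorem}

\begin{proof}
Let $\tbu(k)=P(k)\bu(k)$ and $\tby(k)=P(k)\by(k)$. Unroll the updates and multiply by $P(k)$:
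\[
\tby(k)=\sum_{j=0}^kG(k,j)\bd(j),\qquad
\tbu(k)=G(k,0)\cbx(0)-\alpha\sum_{j=1}^kG(k,j-1)\tby(j-1).
\]
By Lemma~\ref{lem:doeblin}, both $G(k,j)$ and $G(k,j-1)$ have spectral norm at most $2\sqrt n\,\sigma^{\lfloor(k-j)/N\rfloor}$. Condition \eqref{eq:step} holds with $(\sigma,N)$ in place of $(\delta,B)$. With $T=6N/(5(1-\sigma))$, Lemma~\ref{lem:conv} and \eqref{eq:d} give
\[
\wn{\tby}\le2\sqrt n\,T\big(\|\df(\bx^*)\|+2\wn{\bg}\big),\qquad
\wn{\tbu}\le2\sqrt n\,T\big(\|\cbx(0)\|+\alpha\wn{\tby}\big).
\]
The error $\be(k)=\bx(k)-\one\bar u(k)^\T$ equals $\bV(k)^{-1}\tbu(k)$. Therefore
\[
\wn{\be}\le c+8n\nu\alpha T^2\wn{\bg},\qquad c=2\sqrt n\,\nu T\|\cbx(0)\|+4n\nu\alpha T^2\|\df(\bx^*)\|.
\]
Since $8n\nu\alpha T^2\le\frac{12}{25L}\le\frac1{2L}$, relation \eqref{eq:mean2} allows us to apply Lemma~\ref{lem:igd} with $z=\bar u$.
\end{proof}

\begin{corollary}[\textbf{The Push-DIGing theorem of \cite{NOS}}]\label{cor:push}
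Let Assumptions~\ref{ass:f} and~\ref{ass:C} hold. Put $\tau=n^{-(2+N)}$ and $Q_1=2n(1+\tau^{-N})/(1-\tau^N)$. Let $B$ be an integer for which $\delta:=Q_1(1-\tau^N)^{(B-1)/N}<1$, and let
\[
J_2=3Q_1\nu\kappa B\big(\delta+Q_1(B-1)\big)(1+\sqrt n)(1+4\sqrt{n\kappa}).
\]
For $0<\alpha\le1.5(1-\delta)^2/(\mu J_2)$, Push-DIGing converges to $\bx^*$ at the R-linear rate $O(\lambda_{J_2}^k)$, with $\lambda_{J_2}$ given by \eqref{eq:oldrate}.
\end{corollary}

\begin{proof}
We have $Q_1\ge\tau^{-N}\ge n^{2N}\ge N/\varepsilon>1$, so $\delta<1$ forces $B\ge2$. Hence $J_2\ge60Q_1^2\nu\kappa$, and $\alpha\le\varepsilon^2/(40\nu LN^2)$. Theorem~\ref{thm:push} applies, and $\lambda\le\lambda_{J_2}$ by the proof of Corollary~\ref{cor:diging}.
\end{proof}

\section{Conclusion}\label{sec:concl}

The geometric convergence of DIGing and Push-DIGing follows from a convolution bound and a descent inequality, once both are expressed through the gradient residual. The network enters only through a geometric bound on products of mixing matrices, and strong convexity only through the quadratic growth of the average objective. For DIGing with $B=1$, the resulting step-size range is sharp up to a constant. We have not determined whether its dependence on $B$ is sharp, and we have made no attempt to optimize the directed bound.

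\end{document}
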